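\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Localization by filling the wells]
{Localization of eigenfunctions by filling the wells of the effective potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\dv A\nabla+V$, and let $u$ solve $Lu=1$. Arnold, David, Filoche, Jerison, and Mayboroda proved that the low eigenfunctions of $L$ and the Dirichlet eigenfunctions of the separate wells of $1/u$ approximate each other up to exponentially small errors. We give a short proof of this theorem. Once the wells are filled, the quadratic form becomes an inner product, in which the localized problem is an orthogonal projection of the global one. A single estimate for that projection gives both halves of the theorem. The proof needs no gradient bounds for eigenfunctions, no dual norms, and no boundary regularity, and it improves the exponent.
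\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In a disordered medium, the low eigenfunctions of an elliptic operator $L$ are often confined to small regions that cannot be seen in the coefficients. Filoche and Mayboroda \cite{FM} found that these regions can be read from the \emph{landscape function}, the solution of $Lu=1$. Arnold, David, Filoche, Jerison, and Mayboroda \cite{ADFJM} explained this by showing that $1/u$ plays the part of a potential. Their main theorem is an approximate diagonalization: if the wells of $1/u$ are far apart in the associated Agmon distance, then at low energy $L$ is exponentially close to a direct sum of Dirichlet problems, one for each well.

Their argument was adapted to $M$-matrices by Filoche, Mayboroda, and Tao \cite{FMT}. The exponential decay estimates behind it were extended to tight-binding operators by Wang and Zhang \cite{WZ}, and to singular potentials and unbounded domains by Poggi \cite{P}. We know of no proof of the diagonalization theorem that departs from the scheme of \cite{ADFJM}, in which one cuts off an eigenfunction and estimates the residual.

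Here we make the approximate eigenfunction by solving an equation. We raise the potential on the wells until the form of $L-\lambda$ is positive. An eigenfunction then solves a coercive problem whose source lies in the wells, and we solve the same problem on the other domain. The residual is a bounded multiple of the difference of the two solutions, so it lies in $L^2$ however rough the coefficients are. The difference itself is the error in an orthogonal projection, and one test function is enough to bound it.

The tools are classical. The inequality $L\ge 1/u$ comes from \cite{ADFJM}, and we reprove it. Exponential weights are due to Agmon \cite{A}, and identity \eqref{eq:ims} is a form of the IMS localization formula (see \cite{S}). Poggi \cite{P} uses such weights, with $1/u$, for solutions with compactly supported source; this is close to the first half of our Lemma~\ref{lem:barrier}. Filling wells is a familiar device in the semiclassical theory of Helffer and Sj\"ostrand \cite{HS,H}, and Dirichlet decoupling of resolvents was used for tunneling by Combes, Duclos, and Seiler \cite{CDS}. Treating an eigenfunction as its own source is the Birman--Schwinger principle \cite{B,Sch}, and the projection step is C\'ea's lemma \cite{C}. What we contribute is the way these are combined.

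Section~\ref{sec:outline} states the results in a model case and compares the two proofs. Section~\ref{sec:prelim} fixes the assumptions and proves two elementary lemmas. Section~\ref{sec:agmon} contains the projection estimate, and Section~\ref{sec:diag} deduces the diagonalization theorem and the eigenvalue count. Section~\ref{sec:manifolds} covers manifolds and discontinuous coefficients. Numbered statements of \cite{ADFJM} refer to the arXiv version, and none of them is used in our proofs.

\section{Outline of Results and Comparison with the Original Proof}\label{sec:outline}

In this section, let $L=-\Delta+V$ on a flat torus $M$, where $0\le V\le\bar V$ and $V$ is not almost everywhere zero. Fix $\bar\mu>0$ and $\delta>0$, and put
\begin{equation}\label{eq:notation}
\nu=\bar\mu+\delta,\qquad w=(1/u-\bar\mu)_+,\qquad E=\{1/u\le\nu\}.
\end{equation}
The \emph{effective distance} $\rho$ is the path distance with length element $\sqrt w\,|dx|$. Split $E$ into finitely many disjoint closed wells $E_\ell$, let $\bar S$ be the least effective distance between two of them, and let $\Omega_\ell=\{\rho(\cdot,E_\ell)<\bar S/2\}$. We write $\Psi_I$ for the spectral projection of $L$ on an interval $I$. We write $\Phi_I$ for the orthogonal projection onto the span of the Dirichlet eigenfunctions of all the $\Omega_\ell$ with eigenvalue in $I$.

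\medskip
\begin{center}{\bf Approximate diagonalization}\end{center}

\begin{theorem}\label{thm:intro} {\rm(see Theorem~\ref{thm:main} and Corollary~\ref{cor:wells})}
Let $\lambda\le\bar\mu$ and $I=(\lambda-\delta,\lambda+\delta)$. If $\psi$ is a normalized eigenfunction of $L$ on $M$ with eigenvalue $\lambda$, then
\[
\|\psi-\Phi_I\psi\|^2\le 300\,(\nu/\delta)^2e^{-\bar S}.
\]
If $\vp$ is a normalized Dirichlet eigenfunction of some $\Omega_\ell$ with eigenvalue $\lambda$, then $\|\vp-\Psi_I\vp\|^2$ obeys the same bound.
\end{theorem}

The main theorem of \cite{ADFJM} (Theorems 2.2 and 5.1 there) is this statement for $\lambda\le\bar\mu-\delta$, with the bound
\begin{equation}\label{eq:original}
300\,(\bar V/\delta)^3e^{-\bar S/2}.
\end{equation}
Our bound is smaller whenever $\nu\le\bar V$. When $\nu>\bar V$ we have $E=M$, and there is nothing to prove.

The proof in \cite{ADFJM} begins with a weighted estimate for $u^2|\nabla(f/u)|^2$, where $f$ is an eigenfunction times a weight. It converts this into a weighted gradient estimate free of $u$, and uses the latter to bound the residual of a cut-off eigenfunction in the dual of $W^{1,2}$. It then passes from the dual norm to spectral projections, once in each direction. Along the way it needs the localized eigenfunctions to be continuous, which calls for boundary regularity theory and an adjustment of the $\Omega_\ell$. All of this is replaced below by Lemma~\ref{lem:barrier} and Bessel's inequality.

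\medskip
\begin{center}{\bf By-products}\end{center}

The remaining results are not needed for Theorem~\ref{thm:intro}. Proposition~\ref{prop:decay} recovers the exponential decay theorem of \cite{ADFJM}. Corollary~\ref{cor:refined} lowers the bound in Theorem~\ref{thm:intro} to $120(\nu/\delta)e^{-\bar S}$. This is small as soon as $\delta/\nu\gg e^{-\bar S}$, whereas \eqref{eq:original} requires $\delta/\bar V\gg e^{-\bar S/6}$. Corollary~\ref{cor:count} compares the eigenvalue counts with no restriction on the number of eigenvalues.

\section{Main Assumptions and Preliminary Estimates}\label{sec:prelim}

We work under the assumptions of \cite{ADFJM}. The set $\Omega\subset\RR^n$ is bounded, open, connected, and bi-Lipschitz equivalent to a half space near each boundary point, and $M=\bar\Omega$. The density $m$ is measurable and lies between two positive constants. The matrix $A$ is symmetric, bounded, measurable, and uniformly elliptic. The potential satisfies $0\le V\le\bar V$ and is positive on a set of positive measure.

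Functions are real. All integrals, the inner product $\langle\cdot,\cdot\rangle$, and the norm $\|\cdot\|$ are taken with respect to $m\,dx$. With $\nabla_A=A^{1/2}\nabla$, set
\[
Q(f,\zeta)=\int_M(\nabla_Af\cdot\nabla_A\zeta+Vf\zeta),\qquad Q(f)=Q(f,f).
\]
By the Poincar\'e inequality, $Q^{1/2}$ is an equivalent norm on $H=W^{1,2}(M)$, the closure of $C^1(M)$. The form $Q$ on $H$ defines the operator $L=-\frac1m\dv(mA\nabla)+V$ with Neumann conditions. The landscape function $u\in H$ is defined by $Q(u,\zeta)=\langle1,\zeta\rangle$ for all $\zeta\in H$.

Let $U$ be any nonempty relatively open subset of $M$, and let $H_0=W^{1,2}_0(U)$ be the closure in $H$ of the $C^1(M)$ functions with support in $U$. The form $Q$ on $H_0$ defines the localized operator $L_0$ in $L^2(U)\subset L^2(M)$. By Rellich's theorem, $L$ and $L_0$ have orthonormal eigenbases in $L^2(M)$ and $L^2(U)$. We denote their spectral projections by $\Psi_I$ and $\Phi_I$, both regarded as orthogonal projections in $L^2(M)$.

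Multiplication by a Lipschitz function preserves $H$ and $H_0$. If $\eta\ge0$ is Lipschitz and vanishes outside $U$, then $\eta H\subset H_0$. Indeed, $\eta f$ is the limit in $H$ of the functions $(\eta-\eps)_+f$, which have compact support in $U$.

\begin{lemma}\label{lem:hardy}
We have $u\ge1/\bar V$, and $Q(f)\ge\int_M f^2/u$ for all $f\in H$.
\end{lemma}

\begin{proof}
The function $z=u-1/\bar V$ solves $Lz=1-V/\bar V\ge0$. Testing with $z_-=\max(-z,0)$ gives $-Q(z_-)\ge0$, so $z\ge0$. For $f\in C^1(M)$ we may therefore test $Lu=1$ with $f^2/u$:
\[
\int_M f^2/u=Q(u,f^2/u)=Q(f)-\|\nabla_Af-(f/u)\nabla_Au\|^2\le Q(f).
\]
The general case follows by density.
\end{proof}

We keep the notation \eqref{eq:notation}. An \emph{Agmon weight} is a Lipschitz function $h\ge0$ on $M$ such that $|\nabla_Ah|^2\le w$ almost everywhere. This is the only property of the effective distance that our estimates use.

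For continuous $A$, the effective distance is
\[
\rho(x,y)=\inf_\gamma\int_0^1\big(w(\gamma)\,A^{-1}(\gamma)\dot\gamma\cdot\dot\gamma\big)^{1/2}dt,
\]
where $\gamma$ runs over the absolutely continuous paths in $M$ from $x$ to $y$. Here $w$ is bounded by Lemma~\ref{lem:hardy}. It is continuous in $\Omega$ by the De Giorgi--Nash--Moser theorem: weak solutions of uniformly elliptic divergence form equations with bounded coefficients and bounded right side are locally H\"older continuous \cite[Theorem 8.24]{GT}. On $\partial\Omega$ it is defined in \cite{ADFJM} by continuity; any bounded nonnegative Borel extension will do for us. The next lemma is standard \cite{A}.

\begin{lemma}\label{lem:distance}
If $A$ is continuous and $Z\subset M$ is nonempty, then $h=\rho(\cdot,Z)$ is an Agmon weight.
\end{lemma}

\begin{proof}
The set $M$ is compact, connected, and locally bi-Lipschitz equivalent to a convex set. Hence $|h(x)-h(y)|\le\rho(x,y)\le C|x-y|$. At a point of $\Omega$ where $h$ is differentiable, short segments in a direction $\xi$ give $\nabla h\cdot\xi\le(w\,A^{-1}\xi\cdot\xi)^{1/2}$. Take $\xi=A\nabla h$.
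\end{proof}

\section{Agmon estimates with filled wells}\label{sec:agmon}

Fix $\lambda\le\bar\mu$. We fill the wells by setting
\[
T(f,\zeta)=Q(f,\zeta)-\lambda\langle f,\zeta\rangle+2\nu\langle\one_Ef,\zeta\rangle,\qquad T(f)=T(f,f).
\]
The function $1/u-\lambda+2\nu\one_E$ is at least $w+\nu$ on $E$, and at least $w>\delta$ off $E$. So Lemma~\ref{lem:hardy} gives
\begin{equation}\label{eq:lower}
T(f)\ge\int_Mwf^2,\qquad T(f)\ge\nu\|\one_Ef\|^2,\qquad T(f)\ge\delta\|f\|^2.
\end{equation}
In particular $Q(f)\le T(f)+\bar\mu\|f\|^2\le(\nu/\delta)T(f)$, so $T$ is an inner product on $H$ equivalent to $Q$. For $g\in L^2(M)$, define $Rg\in H$ and $R_0g\in H_0$ by
\[
T(Rg,\zeta)=\langle g,\zeta\rangle\quad(\zeta\in H),\qquad
T(R_0g,\zeta)=\langle g,\zeta\rangle\quad(\zeta\in H_0).
\]
Subtracting these equations shows that \emph{$R_0g$ is the $T$-orthogonal projection of $Rg$ onto $H_0$}. Also, for $v\in H$ and Lipschitz $F$, the product rule gives
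\begin{equation}\label{eq:ims}
T(Fv)=T(v,F^2v)+\|v\nabla_AF\|^2.
\end{equation}

Our only geometric hypothesis is that, for some $s>0$,
\begin{equation}\label{eq:hyp}
\text{there is an Agmon weight $h$ with $h=0$ on $E$ and $\{h<s\}\subset U$.}
\end{equation}
We write $\kappa=e^{2-2s}$.

\begin{lemma}\label{lem:barrier}
Assume \eqref{eq:hyp}. If $g\in L^2(M)$ vanishes outside $E$, then
\[
T(Rg-R_0g)\le\kappa\,T(Rg)\le\kappa\|g\|^2/\nu.
\]
\end{lemma}

\begin{proof}
Let $v=Rg$. The second inequality follows from $T(v)=\langle g,\one_Ev\rangle\le\|g\|(T(v)/\nu)^{1/2}$. The first holds for any orthogonal projection if $\kappa\ge1$, so assume $t=s-1>0$. We apply \eqref{eq:ims} twice.

First take $F=e^{\min(h,t)}$. Since $F=1$ on $E$, we have $T(v,F^2v)=\langle g,F^2v\rangle=T(v)$. Hence
\[
\int_MwF^2v^2\le T(Fv)\le T(v)+\int_{\{h<t\}}wF^2v^2,
\]
and cancelling the integral over $\{h<t\}$ leaves $\int_{\{h\ge t\}}wv^2\le e^{-2t}T(v)=\kappa T(v)$.

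Next take $G=\min((h-t)_+,1)$. Since $G=1$ outside $U$, we have $v-Gv\in H_0$. Since $G=0$ on $E$, we have $T(v,G^2v)=\langle g,G^2v\rangle=0$. As $R_0g$ is the point of $H_0$ nearest to $v$,
\[
T(v-R_0g)\le T(Gv)=\|v\nabla_AG\|^2\le\int_{\{h\ge t\}}wv^2\le\kappa T(v).\qedhere
\]
\end{proof}

The same identity yields the decay of eigenfunctions, which we record but do not use. Taking $U=M$ covers the eigenfunctions of $L$. For $\alpha=1/2$ the result contains Theorem 2.1 and Corollary 4.5 of \cite{ADFJM}.

\begin{proposition}\label{prop:decay}
Let $L_0\vp=\lambda\vp$ with $\lambda\le\bar\mu$ and $\|\vp\|=1$, and let $h$ be an Agmon weight that vanishes on $E\cap U$. If $\nu\le\bar V$ and $0<\alpha<1$, then
\[
\int_Me^{2\alpha h}\big(|\nabla_A\vp|^2+\bar V\vp^2\big)\le\frac{10}{1-\alpha^2}\,\frac\nu\delta\,\bar V.
\]
\end{proposition}

\begin{proof}
Let $F=e^{\alpha h}$ and $\tau=T(F\vp)$. The eigenvalue equation gives $T(\vp,F^2\vp)=2\nu\|\one_E\vp\|^2\le2\nu$, and \eqref{eq:lower} gives $\|\vp\nabla_AF\|^2\le\alpha^2\tau$. Thus $\tau\le2\nu/(1-\alpha^2)$ by \eqref{eq:ims}. Finally, $\|F\vp\|^2\le\tau/\delta$ and
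\[
\|F\nabla_A\vp\|^2\le2Q(F\vp)+2\|\vp\nabla_AF\|^2\le4\bar V\tau/\delta.\qedhere
\]
\end{proof}

\section{Localized approximate eigenfunctions}\label{sec:diag}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}, and let $\lambda\le\bar\mu$ and $I=(\lambda-\delta,\lambda+\delta)$. Suppose that either $L\psi=\lambda\psi$ and $P=\Phi_I$, or $L_0\psi=\lambda\psi$ and $P=\Psi_I$. Then
\[
\|\psi-P\psi\|^2\le300\,(\nu/\delta)^2e^{-2s}\|\psi\|^2.
\]
\end{theorem}

\begin{proof}
Normalize $\|\psi\|=1$ and put $g=2\nu\one_E\psi$. The eigenvalue equation says that $\psi=Rg$ in the first case and $\psi=R_0g$ in the second. Let $f$ be the other one of $Rg$ and $R_0g$, and let $z=\psi-f$. By Lemma~\ref{lem:barrier},
\begin{equation}\label{eq:Tz}
T(z)\le4\nu\kappa.
\end{equation}
Let $\chi_k$ be an orthonormal eigenbasis, with eigenvalues $\theta_k$, of the operator to which $P$ belongs. Then $f$ lies in the form domain of that operator, and its defining equation $T(f,\chi_k)=\langle g,\chi_k\rangle$ reads
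\[
(\theta_k-\lambda)\langle f,\chi_k\rangle=2\nu\langle\one_Ez,\chi_k\rangle.
\]
Summing squares over those $k$ with $|\theta_k-\lambda|\ge\delta$, we obtain $\delta\|f-Pf\|\le2\nu\|\one_Ez\|$ from Bessel's inequality. Therefore
\begin{equation}\label{eq:split}
\|\psi-P\psi\|\le\|z\|+\frac{2\nu}\delta\|\one_Ez\|.
\end{equation}
By \eqref{eq:lower}, \eqref{eq:Tz}, and $\delta\le\nu$, the right side is at most $3\sqrt{\nu T(z)}/\delta\le6(\nu/\delta)e^{1-s}$. It remains to note that $36e^2<300$.
\end{proof}

We now specialize to separate wells. Write $E=\bigcup_\ell E_\ell$, a finite union, and let $\bar S=\min_{\ell\ne\ell'}\rho(E_\ell,E_{\ell'})$. We may assume $E\neq\emptyset$, since otherwise Lemma~\ref{lem:hardy} leaves no eigenvalue $\lambda\le\bar\mu$.

\begin{corollary}\label{cor:wells}
Let $A$ be continuous and $S_1>0$. Let the $\Omega_\ell$ be disjoint relatively open sets with $\Omega_\ell\supset\{\rho(\cdot,E_\ell)<S_1/2\}$, and let $\vp_{\ell,j}\in W_0^{1,2}(\Omega_\ell)$ be their orthonormal eigenbases. Let $\Phi_I$ project onto the span of the $\vp_{\ell,j}$ with eigenvalue in $I=(\lambda-\delta,\lambda+\delta)$, where $\lambda\le\bar\mu$. If $\psi$ is a normalized eigenfunction of $L$ with eigenvalue $\lambda$, and likewise if $\vp_{\ell,j}$ has eigenvalue $\lambda$, then respectively
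\[
\|\psi-\Phi_I\psi\|^2,\quad\|\vp_{\ell,j}-\Psi_I\vp_{\ell,j}\|^2\ \le\ 300\,(\nu/\delta)^2e^{-S_1}.
\]
If $S_1\ge\bar S/2$, these quantities are also bounded by \eqref{eq:original}.
\end{corollary}

\begin{proof}
Take $U=\bigcup_\ell\Omega_\ell$. Then $H_0$ is the direct sum of the spaces $W_0^{1,2}(\Omega_\ell)$, so the $\vp_{\ell,j}$ form an eigenbasis of $L_0$. By Lemma~\ref{lem:distance}, \eqref{eq:hyp} holds with $h=\rho(\cdot,E)$ and $s=S_1/2$, and Theorem~\ref{thm:main} applies. The last assertion is immediate if $\nu\le\bar V$. If $\nu>\bar V$, then $U\supset E=M$ and the left sides vanish.
\end{proof}

This proves the main theorem of \cite{ADFJM} in both of its forms. In Theorem 2.2 there, as in our Theorem~\ref{thm:intro}, $S_1=\bar S$. In Theorem 5.1 there, $S_1<\bar S$ is close to $\bar S$, and $\Omega_\ell$ is the component containing $E_\ell$ of the complement of a compact set $K_\ell$ with
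\[
\{\rho(\cdot,E_\ell)\ge\bar S/2\}\subset K_\ell\subset\{\rho(\cdot,E_\ell)>S_1/2\}.
\]
(If $E_\ell$ meets several components, take their union.) These $\Omega_\ell$ are disjoint by the first inclusion. They contain $\{\rho(\cdot,E_\ell)<S_1/2\}$ by the second, because a path from $E_\ell$ of effective length less than $S_1/2$ cannot meet $K_\ell$.

We close the section with two further consequences of Lemma~\ref{lem:barrier}.

\begin{corollary}\label{cor:refined}
In Theorem~\ref{thm:main}, $\|\psi-P\psi\|^2\le120\,(\nu/\delta)e^{-2s}\|\psi\|^2$.
\end{corollary}

\begin{proof}
Let $D=R-R_0$. If $g$ and $g'$ vanish outside $E$, then orthogonality and Lemma~\ref{lem:barrier} give
\[
\langle g',Dg\rangle=T(Rg',Dg)=T(Dg',Dg)\le\kappa\|g\|\|g'\|/\nu.
\]
So in the proof of the theorem, $\|\one_Ez\|\le2\kappa$. With $x=\nu\kappa/\delta$, \eqref{eq:split} becomes $\|\psi-P\psi\|\le2\sqrt x+4x$. The left side is also at most $1$, so it is at most $4\sqrt x$ whether or not $x\le1/4$. Finally, $16e^2<120$.
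\end{proof}

Let $\lambda_1\le\lambda_2\le\cdots$ and $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $L$ and $L_0$. Let $N(\mu)$ and $N_0(\mu)$ count those that are at most $\mu$.

\begin{corollary}\label{cor:count}
Assume \eqref{eq:hyp} with $s>1$. If $\lambda_k\le\bar\mu$, then
\[
\lambda_k\le\mu_k\le\lambda_k+\frac{2\nu\kappa}{1-\kappa}.
\]
In particular, if $3\nu\kappa\le\delta$, then $N(\mu-\delta)\le N_0(\mu)\le N(\mu)$ for all $\mu\le\bar\mu$.
\end{corollary}

\begin{proof}
The min-max principle gives $\lambda_j\le\mu_j$ for every $j$. For the upper bound take $\lambda=\lambda_k$, and let $f\ne0$ lie in the span of the first $k$ eigenfunctions of $L$. Put $g=\one_Ef$ and $v=R_0g$. Then $0<T(f)\le2\nu\|g\|^2$. By Cauchy--Schwarz applied to $\|g\|^2=T(Rg,f)$, and then Lemma~\ref{lem:barrier} and Pythagoras,
\[
0<\|g\|^2\le2\nu\,T(Rg)\le\frac{2\nu}{1-\kappa}\,T(v).
\]
So $f\mapsto v$ is injective. Combining the display with $T(v)\le\|g\|\|\one_Ev\|$ gives $T(v)\le\frac{2\nu}{1-\kappa}\|\one_Ev\|^2$. Hence
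\[
Q(v)-\lambda\|v\|^2=T(v)-2\nu\|\one_Ev\|^2\le\frac{2\nu\kappa}{1-\kappa}\|v\|^2
\]
on a $k$-dimensional subspace of $H_0$, and min-max gives the bound on $\mu_k$. If $3\nu\kappa\le\delta$, then $\kappa\le1/3$ and $2\nu\kappa/(1-\kappa)\le\delta$.
\end{proof}

For $\nu\le\bar V$ and $2s\ge\bar S/2$, the condition $3\nu\kappa\le\delta$ follows from the hypothesis $300\bar N(\bar V/\delta)^3<e^{\bar S/2}$, $\bar N\ge1$, of \cite[Corollary 5.2]{ADFJM}. So that result is included as well.

\section{Manifolds and measurable coefficients}\label{sec:manifolds}

Let $\Omega$ be a connected open subset of a compact $C^1$ manifold, with boundary either empty or as in Section~\ref{sec:prelim}. Let $A$ be a symmetric two-tensor and $m$ a density that satisfy our assumptions in a finite atlas. The form $Q$ and the quantity $|\nabla_Af|^2$ do not depend on coordinates. The product and chain rules, the Poincar\'e inequality, and Rellich's theorem remain valid, and the local statements concerning $\rho$ are checked in a chart. All the proofs above therefore apply unchanged.

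Theorem~\ref{thm:main} does not require $A$ to be continuous; continuity served only to define $\rho$. For measurable $A$, the distance in \cite[Section 6]{ADFJM} is defined by approximation. One takes continuous $A^\eps\to A$ almost everywhere, with uniform ellipticity bounds, along a sequence for which the landscape functions $u_\eps$ converge uniformly to $u$ and the distances $\rho_\eps$ converge uniformly to a limit $\rho$. The estimates are obtained there only for some choice of eigenbasis, and the case of a general eigenfunction of a multiple eigenvalue is left open.

\begin{proposition}\label{prop:limit}
For any such limit $\rho$ and any nonempty $Z\subset M$, the function $h=\rho(\cdot,Z)$ is an Agmon weight for $A$.
\end{proposition}

\begin{proof}
The functions $h_\eps=\rho_\eps(\cdot,Z)$ are uniformly Lipschitz and converge uniformly to $h$. So $h$ is Lipschitz and, in each chart, $\nabla h_\eps\to\nabla h$ weakly in $L^2$. Since $(A^\eps)^{1/2}\to A^{1/2}$ boundedly almost everywhere, also $\nabla_{A^\eps}h_\eps\to\nabla_Ah$ weakly in $L^2$. By Lemma~\ref{lem:distance} and weak lower semicontinuity, for every measurable set $B$ in the chart,
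\[
\int_B|\nabla_Ah|^2\le\liminf_{\eps\to0}\int_B(1/u_\eps-\bar\mu)_+=\int_Bw.\qedhere
\]
\end{proof}

Using this in place of Lemma~\ref{lem:distance}, we obtain Corollary~\ref{cor:wells} and Proposition~\ref{prop:decay} for measurable $A$ and each limiting distance. (In the discussion of $K_\ell$, measure paths by $\rho_\eps$ with $\eps$ small.) The conclusions hold for every eigenfunction, with the same constants, whatever the multiplicity.

\end{document}
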